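# A short proof of the Kishimoto–Tsutaya theorem on Samelson products in $p$-regular $\mathrm{SO}(2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Tsutaya determined which Samelson products of the factor spheres of $p$-regular $\mathrm{SO}(2n)$ are nonzero. We give a short proof of their theorem. The products that vanish do so either for degree reasons or by a symmetry argument using one reflection. All the others are detected by Newton's identity in the cohomology of a product of two spheres.

## 1. Introduction

Put $G=\mathrm{SO}(2n)$ and $H=\mathrm{SO}(2n-1)$. We assume $n\ge2$, since $\mathrm{SO}(2)$ is abelian. The group $G$ is *$p$-regular* if it is $p$-locally a product of spheres. By Serre [S], this happens exactly when $p\ge 2n-1$. Fix such a prime $p$, which is necessarily odd. Throughout, homotopy groups are localized at $p$ and cohomology has coefficients in $\mathbb F_p$.

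For $1\le i\le n-1$, let $\epsilon_i\in\pi_{4i-1}(G)$ be the image of any generator of $\pi_{4i-1}(H)\cong\mathbb Z_{(p)}$. Let
$$\theta=\partial[\mathrm{id}_{S^{2n}}]\in\pi_{2n-1}(G),$$
where $\partial$ is the boundary map of the bundle $G\to \mathrm{SO}(2n+1)\to S^{2n}$. Up to an irrelevant sign, $\theta$ is adjoint to the fibre inclusion in $S^{2n}\to B\mathrm{SO}(2n)\to B\mathrm{SO}(2n+1)$, which classifies the tangent bundle of $S^{2n}$. These classes all have odd degree, so their Samelson products are symmetric.

**Theorem** (Kishimoto–Tsutaya [KT, Theorem 1.3]). *For $p\ge 2n-1$:*

1. $\langle\epsilon_i,\epsilon_j\rangle\neq0$ *if and only if* $2i+2j>p$;
2. $\langle\theta,\theta\rangle\ne0$ *if and only if* $p=2n-1$;
3. $\langle\epsilon_i,\theta\rangle\ne0$ *if and only if* $p=2n-1$ *and* $i=n-1$.

### Previous work

Mahowald [Ma] computed the order of $\langle\theta,\theta\rangle$, and Hamanaka and Kono [HK] proved the nonvanishing in (3). The only proof of the whole theorem that I know of is the one in [KT]. It has two parts.

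* Statement (1) is deduced from Bott's theorem on Samelson products in the symplectic groups [Bt]. This is transported to the orthogonal groups by Friedlander's loop space equivalence $\mathrm{Sp}(n-1)_{(p)}\simeq \mathrm{SO}(2n-1)_{(p)}$ [F].
* Statements (2) and (3) are deduced from a general necessary and sufficient criterion in terms of the Steenrod operation $\mathcal P^1$ [KT, Lemma 2.3 and Theorem 2.4]. Its proof uses the projective plane of $G_{(p)}$, Morisugi's theorem on the Hopf construction [Mo], two comparisons of mapping cones, and the detection of $\alpha_1$ by $\mathcal P^1$. It also uses homotopy groups of spheres beyond the first $p$-torsion.

### What is new

The theorem is that of [KT]. Our contribution is a proof that needs neither that criterion nor the theorems of Bott and Friedlander.

The main simplification concerns the vanishing in (3), which does not in general follow from degrees alone. Conjugation by a reflection fixes $\epsilon_i$ and negates $\theta$. This forces $\langle\epsilon_i,\theta\rangle$ to come from the single sphere $G/H$, where a degree count does suffice. The argument uses the Cartan map of an involution, a device familiar from Harris's odd-primary splittings [H].

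For nonvanishing we use the known method of applying $\mathcal P^1$ on a product of spheres [KO, HK, KK]. The formulas for $\mathcal P^1$ that we need are standard; compare [KK] and [KT, §3]. We apply them to all the power sums, rather than to the Pontryagin classes. One calculation then handles (1) together with (2) and (3).

### Standard facts used

Apart from basic properties of $\mathcal P^1$, characteristic classes and Samelson products, we use only the following.

**(A)** (Serre [S]) For odd $d\geq 3$, we have $\pi_{d+k}(S^d)=0$ when $0<k<2p-3$.

**(B)** (Regularity [S]) There are $p$-local equivalences of spaces
$$H\simeq S^3\times S^7\times\dots\times S^{4n-5},\qquad G\simeq H\times S^{2n-1}.$$

**(C)** (Borel [Bo]) Restriction to a maximal torus embeds $H^*(BG)$ in $\mathbb F_p[t_1,\dots,t_n]$, where $|t_r|=2$. The Pontryagin class $p_k$ becomes the $k$th elementary symmetric function of $t_1^2,\dots,t_n^2$, and the Euler class $e$ becomes $t_1\cdots t_n$. In particular, $p_n=e^2$ and $p_k=0$ for $k>n$. Also, $H^*(H)$ is the exterior algebra on the cohomology suspensions of $p_1,\dots,p_{n-1}$.

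**(D)** ([W, Chapter X]) Write $\bar\alpha\colon S^a\to BG_{(p)}$ for the adjoint of $\alpha\in\pi_{a-1}(G)$. Samelson products are adjoint, up to sign, to Whitehead products. So if $\langle\alpha,\beta\rangle=0$, the map $(\bar\alpha,\bar\beta)\colon S^a\vee S^b\to BG_{(p)}$ extends over $S^a\times S^b$.

## 2. Vanishing

By (A) and (B), the homotopy groups of $G$ vanish in even degrees less than $2p$. The product $\langle\epsilon_i,\epsilon_j\rangle$ has degree $4i+4j-2$, so it is zero if $2i+2j\le p$. The product $\langle\theta,\theta\rangle$ has degree $4n-2$, so it is zero if $p>2n-1$.

It remains to treat $w=\langle\epsilon_i,\theta\rangle$. Let $R$ be the reflection of $\mathbb R^{2n+1}$ that changes the sign of the $2n$th coordinate, and put $\tau(g)=RgR^{-1}$. This automorphism of $\mathrm{SO}(2n+1)$ preserves $G$ and fixes $H$ pointwise. On $\mathrm{SO}(2n+1)/G=S^{2n}$ it induces $R$, which has degree $-1$. Hence $\tau_*\epsilon_i=\epsilon_i$, and $\tau_*\theta=-\theta$ by naturality of $\partial$. Therefore
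$$\tau_*w=\langle\epsilon_i,-\theta\rangle=-w.$$

Define $\phi\colon G\to G$ by $\phi(g)=g\,\tau(g)^{-1}$. Pointwise multiplication induces addition in $\pi_*(G)$, so
$$\phi_*w=w-\tau_*w=2w.$$
On the other hand, $\phi(gh)=\phi(g)$ for $h\in H$, so $\phi$ factors through $G/H=S^{2n-1}$. Thus $2w$ lies in the image of $\pi_{(2n-1)+(4i-1)}(S^{2n-1})$. By (A), this group is zero when $2i+1<p$, and then $w=0$ because $p$ is odd. Since $2i+1\le 2n-1\le p$, the only case not covered is $i=n-1$, $p=2n-1$.

This proves the three "only if" statements.

## 3. Nonvanishing

### The characteristic classes of the generators

We have
$$\bar\epsilon_i^{\,*}p_i\ne0,\qquad \bar\epsilon_i^{\,*}e=0,\qquad \bar\theta^*e\ne0,\qquad \bar\theta^*p_k=0\quad(k>0).\tag{3.1}$$

Indeed, by (A) and (B), the inclusion of the factor $S^{4i-1}$ generates $\pi_{4i-1}(H)$. So any generator induces a nonzero map $H^{4i-1}(H)\to H^{4i-1}(S^{4i-1})$. This map kills decomposables, so by (C) it is nonzero on the suspension of $p_i$. That is the first assertion. The second holds because the Euler class restricts to zero on $BH$. The last two hold because $TS^{2n}$ has Euler number $2$ and is stably trivial.

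### Two relations on a product of spheres

Put $q=(p-1)/2$ and $s_m=t_1^{2m}+\dots+t_n^{2m}\in H^*(BG)$. The operation $\mathcal P^1$ is a derivation with $\mathcal P^1t_r=t_r^p$. Hence
$$\mathcal P^1s_k=2k\,s_{k+q},\qquad \mathcal P^1e=e\,s_q.$$

Let $X=S^a\times S^b$, and let $f\colon X\to BG_{(p)}$ be any map. From now on, $p_k$, $e$ and $s_m$ denote the pullbacks of these classes to $X$. By the Cartan formula, $\mathcal P^1$ is zero on $H^*(X)$. Therefore
$$s_m=0\quad\text{for } q<m<p,\qquad\qquad e\,s_q=0.\tag{3.2}$$

To compute $s_m$, use Newton's identity
$$s_m=(-1)^{m-1}m\,p_m+\sum_{0<k<m}(-1)^{k-1}p_k\,s_{m-k}.$$
It shows that $s_l\equiv(-1)^{l-1}l\,p_l$ modulo decomposables. All triple products of positive-degree classes vanish on $X$, so we may substitute this congruence into the sum. Averaging the terms indexed by $k$ and $m-k$ then gives
$$s_m=(-1)^{m-1}m\Big(p_m-\frac12\sum_{0<k<m}p_k\,p_{m-k}\Big).\tag{3.3}$$

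### The three cases

Let $(\alpha,\beta)$ be one of the pairs in the table below, and suppose that $\langle\alpha,\beta\rangle=0$. By (D), there is a map $f\colon X=S^a\times S^b\to BG_{(p)}$ extending $(\bar\alpha,\bar\beta)$.

In each case $a+b\ge4n$. (In the first, $2i+2j>p\ge2n-1$ gives $i+j\ge n$.) The classes $p_1,\dots,p_{n-1},e$ have degree less than $4n$, so they are determined by their restrictions to $S^a\vee S^b$. We can therefore read them off from (3.1). In each row, $x$ and $y$ are the pullbacks of nonzero top-degree classes of $S^a$ and $S^b$ respectively. Thus $x^2=y^2=0$ and $xy\ne0$.

| $(\alpha,\beta)$ | hypothesis | $p_1+\dots+p_{n-1}$ | $e$ | $p_n=e^2$ |
|---|---|---|---|---|
| $(\epsilon_i,\epsilon_j)$ | $2i+2j>p$ | $x+y$ | $0$ | $0$ |
| $(\theta,\theta)$ | $p=2n-1$ | $0$ | $x+y$ | $2xy$ |
| $(\epsilon_{n-1},\theta)$ | $p=2n-1$ | $x$ | $y$ | $0$ |

Now apply (3.3), recalling that $p_k=0$ for $k>n$.

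1. In the first row, $q<i+j\le 2n-2<p$, and $s_{i+j}=\pm(i+j)\,xy\ne0$.
2. In the second row, $q<n<p$, and $s_n=\pm2n\,xy\neq0$.
3. In the third row, $q=n-1$, and $e\,s_q=\pm q\,xy\ne0$.

Each conclusion contradicts (3.2). So $\langle\alpha,\beta\rangle\neq0$ in all three cases, and the theorem is proved. $\qquad\blacksquare$
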